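\documentclass[fleqn,12pt]{article}
\usepackage{natbib}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[nohead]{geometry}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EP}{\mathbb{E}_P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{\tilde{\beta}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\tF}{\tilde{F}}

\begin{document}

\title{Identifying the Distribution of Present Bias from the Demand for Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the demand for commitment identifies partially naive, quasi-hyperbolic time preferences in dynamic discrete choice models with unknown shock distributions and unrestricted utilities. Each agent accepts or rejects a contract that rewards her future choices and is then followed for two periods. All money changes hands on a single date. If agents share their primitives, these data point identify the present-bias factor, its perceived value, and the standard discount factor. If agents differ in all their primitives, lotteries over contracts identify the joint distribution of the three factors nonparametrically. The latter result requires that each agent's shocks have finite moments, a condition that the data themselves reveal. Its key step is that valuations of incentives then separate the taste for commitment from the taste for flexibility exactly.
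\end{abstract}

\thispagestyle{empty}
\clearpage

\section{Introduction}

The econometric literature on dynamic discrete choice infers time preferences from choice responses to shifts in future payoffs. \citet{ad20a} formalized this for geometric discounting, and \citet{fw15} applied it to agents with a {\em present-bias factor} $\beta$, a {\em perceived present-bias factor} $\tb$, and a {\em standard discount factor} $\delta$. \citet{ad20b} showed that \citeauthor{fw15}'s identification argument fails and left the partially naive case open. For sophisticated agents ($\tb=\beta$), \citet{adi25} proved that exclusion restrictions typically confine $(\beta,\delta)$ to a finite set. \citet{tsubota21} and \citet{wwx22} obtained point identification with a finite horizon or a terminating action. These analyses take the distribution of the utility shocks to be known and study one type of agent at a time. \citet{mmt26} allowed for finitely many unobserved types. They point identified the preferences of time-consistent and sophisticated types and set identified those of the others.

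\citeauthor{adi25} found that $\beta$ and $\delta$ are difficult to separate in their framework. They concluded that identification should be built on the demand for commitment instead, and noted that this had not been done formally. There are reasons to doubt that it can be done without parametric assumptions. An agent who is uncertain about her future tastes values flexibility, and this can mask her wish to commit \citep{awa06,laibson15}. Take-up of commitment contracts is noisy \citep{carrera22}. If the shock distribution is unknown, task completion times may say nothing about present bias \citep{hs21}, and neither do most observed preference reversals \citep{st26}. Finally, choices between sooner and later money need not reflect the discounting of utility \citep{ans15}.

We carry out \citeauthor{adi25}'s proposal in a way that deals with each of these problems. An agent is offered, for a fee, a contract that rewards or penalizes one of her future choices. We observe whether she enrolls and what she does in the next two periods. All payments are settled on the same later date. We do not specify her utilities, her shock distribution, or her taste for enrolling, and we do not elicit her forecasts.

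We first consider agents who share their primitives. For this case, Theorem \ref{th:point} point identifies $(\beta,\tb,\delta)$, globally and without a genericity condition. The shocks need only have a finite mean and enough spread. The actual present-bias factor solves a tangency condition between valuations and choice probabilities.

Our main result, Theorem \ref{th:main}, lets {\em every} primitive vary across agents: the three factors, the utilities, the transition probabilities, and the shock distribution. These may depend on each other in any way, and the number of types may be infinite. Under tail conditions, offers of lotteries over contracts identify the joint distribution of $(\beta,\tb,\delta)$ from three choices per agent. In particular, they identify the shares of time-consistent, sophisticated, and naive agents, and the relation between present bias and awareness of it. Theorem \ref{th:money} shows that the utility of money can be unknown and agent specific too, if enrollment is free of taste shocks. We know of no earlier result that identifies this distribution with unknown shock distributions.

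The step that makes this possible is Theorem \ref{th:root}. If the shocks have finite moments, an agent's valuations of future rewards determine her $\tb$, whatever the distribution of those shocks. Specifically, $\tb$ and the delayed benefit of the rewarded choice are the only solution to two explicit equations. In a special case, the result reduces to a single yes-or-no question whose take-up rate equals the distribution function of $\tb$.

The work closest to ours uses willingness to pay. \citet{st26} identified time inconsistency from monetary valuations before and after information arrives, and \citet{hs21} obtained bounds from observed continuation values. \citet{carrera22} measured perceived present bias by comparing the willingness to pay for incentives with elicited forecasts, and used a parametric cost distribution in their structural estimates. We borrow their idea of pricing incentives. Our one-period valuation formula is that of \citet{dm04} and \citeauthor{carrera22}, and its derivative plays a central role in \citeauthor{awa06}. What we add is its inversion without forecasts or a known shock distribution, and the passage from there to the population distribution. That passage uses the Cram\'er--Wold device as in random coefficient models \citep{it98}. Our data are richer than those in the exclusion restriction literature, so our results do not nest theirs.

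\section{Model}
\label{sec:model}

We use the stationary, infinite horizon model of \citet{fw15} and \citet{adi25}. We drop their logit specification and their utility normalization, and add an enrollment stage.

\subsection{Primitives}

In each period $t=1,2,\ldots$, the agent sees a state $x_t$ in a finite set and a vector of shocks $\epsilon_t\in\R^K$. She then makes a choice $d_t\in\{1,\ldots,K\}$, with $K\geq 2$. Choice $k$ gives utility $u_k(x_t)+\epsilon_{k,t}$. Given $x_t$, the shocks are independent of the past and follow a distribution $G(\cdot|x_t)$ that has a density and a finite mean. Given $x_t=x$ and $d_t=k$, the next state is drawn from $Q_k(\cdot|x)$, independently of $\epsilon_t$ and the past. We write $\mathbf{Q}_k(x)$ for the row vector of these probabilities. The agent knows $u$, $G$, and $Q$. The econometrician does not.

The agent puts weight $\beta\delta^j$ on utility $j\geq1$ periods ahead, with $\beta\in(0,1]$ and $\delta\in(0,1)$. As in \citet{or01}, she believes that her future selves are sophisticated and have present-bias factor $\tb\in(0,1]$. She is sophisticated if $\tb=\beta$ and fully naive if $\tb=1>\beta$.

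\subsection{Choices}

Without a contract, the agent expects to follow a stationary strategy $\tilde\sigma$ with long run values $\mathbf{v}=(v(x))_x$ that satisfy
\begin{align}
\tilde\sigma(x,\epsilon)&\in\arg\max_k\left\{u_k(x)+\epsilon_k+\tb\delta\mathbf{Q}_k(x)\mathbf{v}\right\},\label{eq:sigma}\\
v(x)&=\E\left[u_{\tilde\sigma(x,\epsilon)}(x)+\epsilon_{\tilde\sigma(x,\epsilon)}+\delta\mathbf{Q}_{\tilde\sigma(x,\epsilon)}(x)\mathbf{v}\right].\label{eq:v}
\end{align}
Her actual choice solves \eqref{eq:sigma} with $\beta$ in place of $\tb$. If \eqref{eq:sigma} and \eqref{eq:v} have several solutions, the one she uses is one of her primitives.\footnote{There is always a solution. Substituting \eqref{eq:sigma} in \eqref{eq:v} gives a map of $\mathbf{v}$ that is continuous, because ties have probability zero, and that sends a large enough sup-norm ball into itself. Brouwer's theorem applies.}

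We condition throughout on the initial state $x_1=\bar x$, and compare choices $1$ and $K$ in that state. Define
\begin{align*}
c&=u_K(\bar x)+\epsilon_K-u_1(\bar x)-\epsilon_1, &
B&=\delta\left[\mathbf{Q}_1(\bar x)-\mathbf{Q}_K(\bar x)\right]\mathbf{v},\\
q&=Q_1(\bar x|\bar x), &
V_0&=v(\bar x)-u_K(\bar x)-\E\epsilon_K-\delta\mathbf{Q}_K(\bar x)\mathbf{v}.
\end{align*}
The random variable $c$ is the {\em immediate cost} of choice $1$ and the number $B$ is its {\em delayed benefit}. The number $V_0$ is the value of choosing freely rather than having to choose $K$.

\begin{assumption}
\label{as:basic}
The cost $c$ takes both signs with positive probability, and $q>0$.
\end{assumption}

\noindent The first condition holds whenever the shocks have full support. The second says that some choice, which we label $1$, can leave the state unchanged.

The model puts no further restrictions on $(\beta,\tb,\delta,B)$ and the distribution of $c$. To see this, let $K=2$, let choice $1$ keep the agent in $\bar x$, and let choice $2$ move her to an absorbing state. The level of utility in that state can be set to produce any $B$. Our examples of nonidentification can be read in this two-state model.

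\subsection{Contracts}

There are two kinds of contracts. A {\em one-period contract} $p\in\R$ restricts the first choice to $\{1,K\}$ and pays $p$ if $d_1=1$. A {\em two-period contract} $(p,p')\in\R^2$ adds one clause: if $d_1=1$ and $x_2=\bar x$, it restricts the second choice to $\{1,K\}$ and pays $p'$ if $d_2=1$. Negative rewards are fines. If $K=2$, contracts only involve money. Wherever a contract does not apply, the agent behaves, and expects to behave, as she would without it.

All payments and fees are settled in period $3$. Utility is additive and linear in money (but see Section \ref{sec:money}). We choose each agent's unit of utility so that a unit of money yields $\delta^{-2}$ in period $3$, and thus has long run value $1$ in period $1$.

Under contract $p$, the agent chooses $1$ if $c\leq\beta(B+p)$, but she expects to do so if $c\leq\tb(B+p)$. Her actual and perceived reservation rewards are therefore
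\begin{equation}
\label{eq:Z}
Z=c/\beta-B\qquad\text{and}\qquad\tZ=c/\tb-B.
\end{equation}
Denote their distribution functions, which are continuous, by $F$ and $\tF$. Relative to having to choose $K$, the perceived long run value of contract $p$ is
\begin{equation}
\label{eq:V}
V(p)=\E\left[(p+B-c)\one\{c\leq\tb(p+B)\}\right].
\end{equation}

Now consider the extra clause in contract $(p,p')$. In period $2$, the reward has long run value $p'/\delta$. So, the clause raises the perceived long run value of $d_1=1$ by
\begin{equation}
\label{eq:Delta}
\Delta(p')=\delta q\left[V(p'/\delta)-V_0\right].
\end{equation}
Up to and including period $1$, the agent treats $(p,p')$ like the one-period contract $p+\Delta(p')$. Relative to having no contract, her valuations are
\begin{equation}
\label{eq:U}
U(p)=V(p)-V_0\qquad\text{and}\qquad U(p,p')=V(p+\Delta(p'))-V_0.
\end{equation}
Her actual choices under $(p,p')$ satisfy
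\begin{equation}
\label{eq:path}
\Pr(d_1=1,\,x_2=\bar x,\,d_2=1)=F(p+\Delta(p'))\,q\,F(p'/\delta).
\end{equation}

Enrollment takes place in period $0$, when the agent knows $\bar x$ but not $\epsilon_1$. An {\em offer} consists of a fee $f\in\R$ and a lottery $\mu$ over finitely many contracts, which is drawn before period $1$. The agent enrolls if
\begin{equation}
\label{eq:enroll}
\eta+\sum\nolimits_y\mu(y)U(y)\geq f,
\end{equation}
where $\eta$ is her taste for enrolling, in units of money. Given her primitives, $\eta$ is independent of later shocks and transitions. Our exclusion restriction is that offers are assigned independently of $\eta$ and the primitives.

For each offer, the {\em data} give the joint distribution of the enrollment decision and, for those who enroll, the contract drawn, $d_1$, $x_2$, and (if the extra clause applies) $d_2$. Each agent receives only one offer.

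\section{Identification}
\label{sec:identification}

In this section, agents differ only in $\eta$, whose distribution is unknown. We only need offers of single contracts, without lotteries.

\subsection{Basic results}

The enrollment rate for contract $y$, as a function of $f$, is the survival function of $\eta$ shifted by $U(y)$. Thus, enrollment identifies $U$ up to an additive constant. Among agents who enroll in contract $p$, a fraction $F(p)$ chooses $d_1=1$. So, $F$ is identified as well.

We will use three properties of $V$. Let $m=B-\E c$, and write $w^+=\max\{w,0\}$ and $w^-=\max\{-w,0\}$. First, $V$ is continuous. Second, because $\E|c|<\infty$,
\begin{equation}
\label{eq:limits}
\lim_{p\to-\infty}V(p)=0\qquad\text{and}\qquad\lim_{p\to\infty}\left[V(p)-p\right]=m.
\end{equation}
Third, because $c$ takes both signs,
\begin{equation}
\label{eq:strict}
V(-B)=\E[c^-]>(\E c)^-=(m-B)^+.
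\end{equation}

\begin{lemma}[{\bf Valuations}]
\label{lem:val}
The values of $U$ at contracts with rational rewards, known up to a common additive constant, determine $V$, $\Delta$, $q$, $V_0$, and $\delta$.
\end{lemma}
\begin{proof}
By continuity, they determine $U$ everywhere, up to that constant. By \eqref{eq:Delta}, \eqref{eq:U}, and \eqref{eq:limits},
\[
V(p)=U(p)-U(-\infty),\quad\Delta(p')=\lim_{p\to\infty}[U(p,p')-U(p)],\quad q=\lim_{p'\to\infty}\Delta(p')/p'.
\]
Hence we also know $m$ and the function $g(p)=[\Delta(p)-\Delta(-\infty)]/q=\delta V(p/\delta)$, and therefore $m_g=\lim_{p\to\infty}[g(p)-p]=\delta m$. It follows that
\[
\sup_p\left\{g(p)-(p+m_g)^+\right\}=\delta\sup_p\left\{V(p)-(p+m)^+\right\}.
\]
The supremum on the right is finite by \eqref{eq:limits} and positive by \eqref{eq:strict}. This gives $\delta$. Finally, $V_0=-\Delta(-\infty)/(\delta q)$.
\end{proof}

The standard discount factor is thus revealed by the money value of the same choice problem at two different dates. Present bias is harder. The choice probabilities $F$ can be matched with any $\beta$, by rescaling $c$. The valuations $V$ also fall short on their own, because more present bias can be offset by more taste for flexibility.

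\begin{theorem}[{\bf Nonidentification}]
\label{th:nonident}
For every $\tb'\in(0,\tb)$, there is a cost $c'$, with a density, a finite mean, and both signs, such that $(\tb',B,c')$ and $(\tb,B,c)$ give the same $V$.
\end{theorem}
\begin{proof}
Let $a=1-\tb$ and $a'=1-\tb'$. Take $L$ independent of $c$. With probability $a/a'$, $L=1$. Otherwise, $L$ is Pareto, with survival function $l^{-1/a'}$ for $l\geq1$. Direct integration gives
\[
\tb'\,\E L=\tb\qquad\text{and}\qquad\E\left[(s-\tb'L)\one\{L\leq s\}\right]=(s-\tb)\one\{s\geq1\}.
\]
Set $X=c/\tb$, $c'=\tb'LX$, and $w=p+B$. The new value of contract $p$ is the expectation of $(w-\tb'LX)\one\{LX\leq w\}$. Condition on $X$ and apply the two identities with $s=w/X$. For either sign of $X$, the conditional expectation is almost surely $(w-\tb X)\one\{X\leq w\}$. Its mean is $V(p)$.
\end{proof}

There are two ways forward. We can combine valuations with choices, or we can restrict the tails of $c$. The first is enough for a single type of agent. The second is what we need to handle heterogeneity.

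\subsection{Combining valuations and choices}

The agent's selves agree on what to do if the reward exactly cancels the delayed benefit. So, $V$ lies below the value that the contract would have to a time-consistent agent, and touches it at $p=-B$. The choice probabilities tell us the shape of the cost distribution, but not its scale. The point of contact fixes the scale. For $\gamma>0$, let
\[
S_\gamma(p)=\E\left[\left(p+m-\gamma(Z-\E Z)\right)^+\right].
\]
This function is known from $V$ and $F$.

\begin{theorem}[{\bf Point identification}]
\label{th:point}
Under Assumption \ref{as:basic}, the data identify $\beta$, $\tb$, $\delta$, and the distribution of $c-B$. They identify $B$ unless $\beta=\tb=1$. In particular,
\begin{equation}
\label{eq:beta}
\beta=\min\left\{\gamma>0:\ S_\gamma(p)\geq V(p)\text{ for all }p\in\R\right\}.
\end{equation}
\end{theorem}
\begin{proof}
Lemma \ref{lem:val} gives $V$, $m$, and $\delta$. Since $\beta(Z-\E Z)=c-\E c$, we have $S_\beta(p)=\E[(p+B-c)^+]\geq V(p)$ for all $p$. If $\gamma=\lambda\beta$ with $\lambda\in(0,1)$, convexity and \eqref{eq:strict} give
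\[
S_\gamma(-B)=\E\left[(\lambda c+(1-\lambda)\E c)^-\right]\leq\lambda\E[c^-]+(1-\lambda)(\E c)^-<V(-B).
\]
This proves \eqref{eq:beta}. It also gives us the distribution of $N=c-B=\beta(Z-\E Z)-m$.

Next, write $V(p)=\E[(p-N)\one\{N\leq T(p)\}]$, with $T(p)=p-(1-\tb)(p+B)$. Suppose that $(\tb',B')$, with corresponding function $T'$, fits the data too. By symmetry, we may take $B'\leq B$. For $p>-B'$, neither $T(p)$ nor $T'(p)$ exceeds $p$, so $p-N$ is positive when $N$ lies strictly between them. Because both parameter values give the same $V(p)$, $N$ has no mass there.

Suppose that $T\neq T'$. These increasing affine functions then agree in at most one point. Moreover, $T'$ maps $(-B',\infty)$ onto itself. If $p_0>-B'$ and $T(p_0)\neq T'(p_0)$, then $T'(p_0)$ lies strictly between $T(p)$ and $T'(p)$ for some $p$ close to $p_0$. Consequently, the support of $N$ has at most one point in $(-B',\infty)$. As $N$ is continuously distributed, the alternative cost $N+B'$ is almost surely nonpositive. This contradicts Assumption \ref{as:basic}. So, $T=T'$, which identifies $\tb$ and $(1-\tb)B$. Finally, $(1-\beta)B=\beta\E Z+m$ is identified as well.
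\end{proof}

The theorem needs rewards that cover the supports of $Z$ and $\tZ$. If these are bounded, then $V$ is linear and $F$ is constant on either side of them, and bounded rewards suffice.

\subsection{Concentrating identification on perceived present bias}

Theorem \ref{th:point} uses an agent's entire choice probability function, which a short panel does not reveal if agents differ. We now show that, with thin tails, $\tb$ can be recovered from $V$ alone. An example gives the idea.

\begin{example}
\label{ex:one}
Consider a one-off task, with $B=0$, and for this example only let $c>0$ and $\eta=0$. Fix $\alpha\in(0,1)$. The agent can commit to doing the task. Alternatively, she can keep the choice, and pay a fine $P$ if she skips the task. The fine is independent of $c$, is announced before she chooses, and has density proportional to $P^{1/\alpha-2}$ on $(0,\bar P)$. Assume that $c/\tb\leq\bar P$.

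She expects to skip the task if $P<c/\tb$. Given $c$ and this event, the mean fine is $(1-\alpha)c/\tb$. Keeping the choice is therefore worth
\[
\E\left[(c-P)\one\{P<c/\tb\}\right]=\left(1-\frac{1-\alpha}{\tb}\right)\E\left[c\,\one\{P<c/\tb\}\right]
\]
more than committing. She strictly prefers to commit if and only if $\tb<1-\alpha$, {\em whatever the distribution of $c$}. In any population of such agents, take-up traces out the distribution function of $\tb$ as $\alpha$ varies. If $\alpha$ is drawn uniformly for each of $n$ agents, the fraction that declines is an unbiased estimator of the mean of $\tb$, with variance at most $1/(4n)$.
\end{example}

In the dynamic model, we do not know $B$, so we do not know where to center the power law. However, $c$ now takes both signs, and we can make one comparison on each side. For trial values $\alpha\in(0,1)$ of $1-\tb$ and $b\in\R$ of $B$, define
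\begin{align*}
I_+(\alpha,b)&=\int_{-b}^{\infty}|p+b|^{1/\alpha-2}\left[V(p)-(p+m)\right]dp,\\
I_-(\alpha,b)&=\int_{-\infty}^{-b}|p+b|^{1/\alpha-2}\,V(p)\,dp.
\end{align*}
The first compares random rewards with a commitment to choice $1$, and the second compares them with a commitment to choice $K$. Call $(\alpha,b)$ a {\em root} of $V$ if
\[
I_+(\alpha,b)=I_-(\alpha,b)=0\qquad\text{and}\qquad V(-b)>(m-b)^+.
\]
The inequality rules out rewards at which the agent expects her choice to be a foregone conclusion.

\begin{theorem}[{\bf Perceived present bias}]
\label{th:root}
Suppose that $c$ takes both signs and has finite moments of all orders. If $\tb<1$, then $(1-\tb,B)$ is the only root of $V$. If $\tb=1$, then $V$ has no root. In both cases, $V$ determines $\tb$, $(1-\tb)B$, and $\tF$.
\end{theorem}
\begin{proof}
Let $a=1-\tb$ and $R=a(\tZ+B)$. By \eqref{eq:Z} and \eqref{eq:V},
\begin{equation}
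\label{eq:VZ}
V(p)=\E\left[(p-\tZ+R)\one\{\tZ\leq p\}\right].
\end{equation}
Fix $(\alpha,b)$, and let $\nu=1/\alpha>1$ and $X=\tZ+b$. For $t>0$, \eqref{eq:VZ} gives
\begin{align*}
V(t-b)-(t-b+m)&=\E\left[(X-t-R)\one\{X>t\}\right],\\
V(-t-b)&=\E\left[(-X-t+R)\one\{-X\geq t\}\right].
\end{align*}
Multiply by $t^{\nu-2}$ and integrate over $t>0$. Fubini's theorem applies because $\E|\tZ|^\nu<\infty$. The result is
\begin{equation}
\label{eq:I}
I_+=\frac{\E\left[(X^+)^{\nu-1}\ell(\tZ)\right]}{\nu-1}\qquad\text{and}\qquad I_-=-\frac{\E\left[(X^-)^{\nu-1}\ell(\tZ)\right]}{\nu-1},
\end{equation}
where $\ell(r)=\alpha(r+b)-a(r+B)$ is affine in $r$. If $(\alpha,b)=(a,B)$, then $\ell=0$. With \eqref{eq:strict}, this shows that $(a,B)$ is a root if $a>0$.

Conversely, let $(\alpha,b)$ be a root. If $X\geq0$ almost surely, then $V(-b)=0$. If $X\leq0$ almost surely, then $V(-b)=m-b$. Both are excluded, so $X$ takes both signs. Hence, the weighted means
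\[
r_+=\frac{\E[(X^+)^{\nu-1}\tZ]}{\E[(X^+)^{\nu-1}]}\qquad\text{and}\qquad r_-=\frac{\E[(X^-)^{\nu-1}\tZ]}{\E[(X^-)^{\nu-1}]}
\]
are well defined, and $r_-<-b<r_+$. By \eqref{eq:I}, $\ell(r_+)=\ell(r_-)=0$. An affine function with two zeros vanishes, so $a=\alpha>0$ and $b=B$.

It remains to recover $\tF$, which is the derivative of $S(p)=\E[(p-\tZ)^+]$. Equation \eqref{eq:VZ} says that $V(p)=(1-a)S(p)+a(p+B)S'(p)$. If $a=0$, then $S=V$. If $a>0$, integrating the derivative of $t\mapsto t^{1/a-1}S(t(p+B)-B)$ over $(0,1)$ gives
\[
S(p)=\frac1a\int_0^1t^{1/a-2}\,V(t(p+B)-B)\,dt.\qedhere
\]
\end{proof}

Logit and probit shocks, their finite mixtures, and bounded shocks all have finite moments. The alternative costs in Theorem \ref{th:nonident} do not, because they have Pareto tails.

\section{Extension to unobserved heterogeneity}
\label{sec:het}

\subsection{Model}

We now give each agent her own type
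\[
\theta=(\beta,\tb,\delta,u,G,Q,\mathbf{v},\eta),
\]
drawn from an unknown population distribution $P$. We write $\EP$ for expectations over types, and keep $\E$ for expectations over one agent's shocks. Since $P$ is the distribution among agents who start in $\bar x$, types may be related to the initial state in any way. We require that Assumption \ref{as:basic} holds for almost every type, and add a regularity condition. Let $\Gamma=|B|+\E|c|+|V_0|$.

\begin{assumption}
\label{as:pop}
There are constants $\underline\beta>0$ and $\kappa>0$ such that $\beta\geq\underline\beta$ almost surely and $\EP[\exp(\kappa\Gamma)]<\infty$.
\end{assumption}

\noindent The constants need not be known. The assumption does not restrict the dependence between the components of $\theta$, or the distribution of $\eta$.

\subsection{Identification}

Let $\mathcal{Y}$ be the countable set of contracts with rational rewards. Write $W(y)=\eta+U(y)$ and $W=(W(y))_{y\in\mathcal{Y}}$. No agent reveals her $W$. However, lotteries reveal its distribution, and its relation to later behavior.

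\begin{lemma}[{\bf Distribution of valuations}]
\label{lem:CW}
Under Assumption \ref{as:pop}, the data identify the distribution of $W$. They also identify $\EP[h|W]$, almost surely, if $h(\theta)$ is type $\theta$'s probability of a given observable outcome under a given contract $y_0\in\mathcal{Y}$.
\end{lemma}
\begin{proof}
Take distinct $y_0,\ldots,y_n\in\mathcal{Y}$ and write $W_j=W(y_j)$. Offer them with positive probabilities $\mu_0,\ldots,\mu_n$. The probability that an agent enrolls, draws $y_0$, and has the given outcome is
\[
\mu_0\,\EP\Big[h\,\one\Big\{W_0+\sum\nolimits_{j\geq1}\mu_j(W_j-W_0)\geq f\Big\}\Big].
\]
By varying $f$, we learn
\[
\Phi(t,s)=\EP\Big[h\exp\Big(itW_0+i\sum\nolimits_{j\geq1}s_j(W_j-W_0)\Big)\Big]
\]
at $s=t(\mu_1,\ldots,\mu_n)$, for all $t\in\R$. For given $t\neq0$, these points $s$ fill an open subset of $\R^n$.

From \eqref{eq:V}, $|V(p)|\leq|p|+|B|+\E|c|$. By \eqref{eq:Delta} and \eqref{eq:U}, it follows that $|U(p)|\leq|p|+\Gamma$ and $|U(p,p')|\leq|p|+|p'|+2\Gamma$. So, each $W_j-W_0$ has a finite exponential moment, and $\Phi(t,\cdot)$ is real analytic on $\R^n$. This determines $\Phi$ for $t\neq0$ and, by continuity, for $t=0$.

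Fourier inversion gives the measure $A\mapsto\EP[h\one\{(W_0,\ldots,W_n)\in A\}]$. As $n$ and the other contracts are arbitrary, we know $A\mapsto\EP[h\one\{W\in A\}]$. The case $h=1$ gives the distribution of $W$, and the Radon--Nikodym derivative gives $\EP[h|W]$.
\end{proof}

By Theorem \ref{th:root}, agents with the same $W$ expect the same behavior of themselves. Their actual reservation rewards differ from the expected ones only in location and scale. Two choices per agent separate these.

\begin{theorem}[{\bf Identified distribution}]
\label{th:main}
Suppose that $P$ satisfies Assumptions \ref{as:basic} and \ref{as:pop} and that, for almost every type, $c$ has finite moments of all orders. Then every population that satisfies Assumptions \ref{as:basic} and \ref{as:pop} and generates the same data has the same joint distribution of
\[
\beta,\quad\tb,\quad\delta,\quad B\,\one\{\min(\beta,\tb)<1\},\quad\text{and the distribution function of }c-B.
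\]
\end{theorem}
\begin{proof}
In Steps 1--3, we only consider populations that satisfy the moment condition. Step 4 removes this restriction.

{\em Step 1: Perceptions.} Let
\[
\pi=\big(\tb,\ (1-\tb)B,\ \tF,\ \delta,\ q,\ V_0,\ \eta\big).
\]
By \eqref{eq:Delta}, \eqref{eq:U}, and \eqref{eq:VZ}, $W$ is a Borel function of $\pi$. By Lemma \ref{lem:val} and Theorem \ref{th:root}, $W$ determines the first six components of $\pi$, and then $\eta=W(0)-V(0)+V_0$. So, this function is one-to-one, and it has a Borel inverse.\footnote{A one-to-one Borel map between standard Borel spaces has a Borel image and a Borel inverse on that image \citep[][Corollary 15.2]{kechris95}. Here, the domain is the Borel set of $\pi$ such that $\tb,q\in(0,1]$; $\delta\in(0,1)$; $\tF$ is continuous and has finite moments; and either $\tb<1$ and $0<\tF(-B)<1$, or $\tb=1$ and the second component is zero. The proofs of Lemma \ref{lem:val} and Theorem \ref{th:root} use no other properties.} Lemma \ref{lem:CW} therefore identifies the distribution of $\pi$, and conditioning on $W$ is the same as conditioning on $\pi$.

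{\em Step 2: Behavior given perceptions.} Apply Lemma \ref{lem:CW} to the probability in \eqref{eq:path}. Because $q>0$, $\delta$, and $\Delta$ are known functions of $\pi$, this identifies
\[
H_\pi(r,r')=\EP\left[F(r)F(r')\,|\,\pi\right]
\]
for almost every $\pi$, simultaneously at all points $(p+\Delta(p'),p'/\delta)$ with $p$ and $p'$ rational. These points are dense in $\R^2$ and $H_\pi$ is continuous. Hence, $H_\pi$ is identified.

By \eqref{eq:Z}, $Z=\rho\tZ+C$, with
\[
\rho=\tb/\beta\qquad\text{and}\qquad C=(\rho-1)B.
\]
Thus, $H_\pi$ is the distribution function of $(Z_1,Z_2)=(\rho\tZ_1+C,\rho\tZ_2+C)$, where, given $\pi$, $\tZ_1$ and $\tZ_2$ are independent draws from the known distribution $\tF$ and are independent of $(\rho,C)$.

{\em Step 3: Actual present bias.} Fix $\pi$, and take all expectations in this step conditionally on it. By Assumption \ref{as:pop}, $0<\rho\leq1/\underline\beta$ and $|C|\leq|B|/\underline\beta$. So, for almost every $\pi$, $(\rho,C)$ has a finite moment generating function near zero, and its moments determine its distribution.

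Let $M=(\tZ_1+\tZ_2)/2$ and $D=|\tZ_1-\tZ_2|$. For integers $n,k\geq0$, the moment of $((Z_1+Z_2)/2)^n|Z_1-Z_2|^k$ under $H_\pi$ equals
\[
\sum_{j=0}^n\binom{n}{j}\,\EP\left[C^j\rho^{n-j+k}\right]\E\left[M^{n-j}D^k\right].
\]
The moments of $(M,D)$ are finite and known from $\tF$. The term with $j=n$ is $\EP[C^n\rho^k]\E[D^k]$, and $\E[D^k]>0$ because $\tF$ is continuous. The other terms involve lower powers of $C$. By induction on $n$, all moments $\EP[C^n\rho^k]$ are identified.

We now have the joint distribution of $(\pi,\rho,C)$. The parameters in the theorem are functions of this vector. Indeed, $\beta=\tb/\rho$ and $c-B=\tb\tZ-(1-\tb)B$. If $\tb<1$, then $B$ follows from $\pi$. If $\tb=1>\beta$, then $B=C/(\rho-1)$.

{\em Step 4: The moment condition.} Lemma \ref{lem:CW} does not use the moment condition. Applied to one-period contracts, it identifies the distribution function $\EP[F|W]$. Under $P$, this is the distribution of $\rho\tZ+C$ given $\pi$, so it almost surely has finite moments of all orders. The same must then hold in any population that satisfies Assumptions \ref{as:basic} and \ref{as:pop} and generates the same data. A mixture has a finite $n$-th absolute moment only if almost all its components do. So, that population satisfies the moment condition too, and Steps 1--3 apply to it.
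\end{proof}

The proof shows which data identify which parameters. Given the moment condition, the enrollment decisions alone identify the joint distribution of $(\tb,\delta)$. For agents with $\tb<1$, one-period contracts and one later choice identify the joint distribution of $(\beta,\tb)$. Indeed, their valuations determine $B$, and $Z+B=\rho(\tZ+B)$ then gives all moments of $\rho$. This part of the argument does not use stationarity or $q>0$.

\subsection{Unknown utility of money}
\label{sec:money}

Lotteries raise the concern that risk aversion may pass for time preference. Suppose therefore that a total payment $z$ has long run value $\phi(z)$ in period $1$. The function $\phi$ is part of the agent's type. It is continuous, strictly increasing, and unbounded in both directions, and we choose units so that $\phi(0)=0$ and $\phi(1)=1$.

Contracts now list total payments. Contract $(z_0,z_1)$ pays $z_0$ if $d_1=K$ and $z_1$ if $d_1=1$. Contract $(z_0,z_1,z_2)$ adds the extra clause, with $z_2$ replacing $z_1$ if $d_2=1$. In period $0$, the agent chooses between two lotteries over such contracts. There is no taste shock, and she takes the first lottery if she is indifferent.

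\begin{theorem}[{\bf Unknown utility of money}]
\label{th:money}
If the data cover all pairs of lotteries, then Theorem \ref{th:main} holds in this model, with $\phi$ added to the list of parameters.
\end{theorem}
\begin{proof}
Let $W(y)$ be the value of contract $y$ minus that of $(0,0)$, for contracts with rational payments. Then $W(z,z)=\phi(z)$, and in particular $W(0,0)=0$ and $W(1,1)=1$.

Take contracts $y_1,\ldots,y_n$, weights $\lambda\in\R^n$, and $f\in\R$. Form the signed measure with mass $\lambda_j$ on $y_j$, mass $-f$ on $(1,1)$, and the mass on $(0,0)$ that makes the total zero. This is a positive multiple of the difference between two lotteries. Mixing both with $y_0$, we may assume that both include any given contract $y_0$. The agent takes the first lottery if and only if $\sum_j\lambda_jW(y_j)\geq f$. So, the data give $\EP[h\one\{\sum_j\lambda_jW(y_j)\geq f\}]$ for all $\lambda$ and $f$. By the Cram\'er--Wold theorem, the conclusions of Lemma \ref{lem:CW} hold.

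Contract $(z_0,z_1,z_2)$ is equivalent to a sure gain $\phi(z_0)$ together with the rewards $p=\phi(z_1)-\phi(z_0)$ and $p'=\phi(z_2)-\phi(z_1)$, and similarly for $(z_0,z_1)$. Rational payments generate a dense set of rewards. By continuity, $W$ determines first $\phi$ and then $U$, up to a constant. The proof of Theorem \ref{th:main} now goes through with $\phi$ in place of $\eta$.
\end{proof}

\subsection{Limits to identification}

Two examples show that we cannot dispense with the second choice, or with the assumption that shocks only affect current utility.

\begin{example}[{\bf One later choice is not enough}]
Take the two-state model of Section \ref{sec:model}, with common $\delta$ and $\eta$. Let all agents be fully naive, with $c-B$ standard normal. In one population, $\beta=1/3$ and $B=0$. In the other, $\beta=1/2$ and $B$ is normal across agents, with mean $0$ and variance $5$. Both satisfy the conditions of Theorem \ref{th:main}. All agents have the same valuations, because for $\tb=1$ these depend on $c$ and $B$ only through $c-B$. In both populations, $Z=(c-B)/\beta+(1/\beta-1)B$ is normal with mean $0$ and variance $9$. No data on enrollment and $d_1$ can tell them apart.
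\end{example}

\begin{example}[{\bf News about delayed payoffs}]
Take any agent in the two-state model with $\beta<1$, and any $\lambda>0$. Consider a second agent for whom choice $1$ costs $\lambda c$ immediately and returns an additional $(\lambda-1)c/\delta$ one period later. Her immediate cost is $c'=\lambda c$ and her delayed benefit, $B'=B+(\lambda-1)c$, is random. Give her the factors $\beta'$ and $\tb'$ that solve
\[
\lambda(1/\beta'-1)=1/\beta-1\qquad\text{and}\qquad\lambda(1/\tb'-1)=1/\tb-1.
\]
Then $c'-B'=c-B$, $c'/\beta'-B'=Z$, and $c'/\tb'-B'=\tZ$. The two agents have the same valuations and make the same choices, but $\beta'$ ranges over all of $(0,1)$ as $\lambda$ varies. Thus, if unobserved shocks may also carry arbitrary news about future payoffs, these data cannot determine the size of present bias.
\end{example}

\section{Concluding remarks}

The demand for commitment identifies present bias and naivety without the logit specification, the utility normalization, or the finite type space used in earlier work on dynamic discrete choice. It does so without asking agents to trade money across dates or to forecast their behavior. The assumptions that remain are quasi-hyperbolic discounting, additive utility of money, correct beliefs about shocks and transitions, and shocks that carry no news about the future.

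The price is paid in data. Theorem \ref{th:main} uses few observations per agent, but many different offers across agents, with rewards that cover their shocks. It is a result on identification, and we have not derived rates of convergence. Example \ref{ex:one} shows that a much smaller design gives precise estimates of mean perceived present bias when the delayed benefit is known and enrollment is free of taste shocks. We leave open whether small designs exist when it is not, and whether a fixed number of additional periods can replace the moment condition in Theorem \ref{th:main}, as complete knowledge of the choice probabilities does in Theorem \ref{th:point}.

\clearpage
\begin{thebibliography}{99}

\bibitem[Abbring and Daljord(2020a)]{ad20a}
Abbring, J.~H. and {\O}.~Daljord (2020a). Identifying the discount factor in dynamic discrete choice models. {\em Quantitative Economics} 11, 471--501.

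\bibitem[Abbring and Daljord(2020b)]{ad20b}
Abbring, J.~H. and {\O}.~Daljord (2020b). A comment on ``Estimating dynamic discrete choice models with hyperbolic discounting'' by Hanming Fang and Yang Wang. {\em International Economic Review} 61, 565--571.

\bibitem[Abbring et~al.(2025)]{adi25}
Abbring, J.~H., {\O}.~Daljord, and F.~Iskhakov (2025). Identifying present-biased discount functions in dynamic discrete choice models. arXiv:2507.07286 (version dated May 2020).

\bibitem[Amador et~al.(2006)]{awa06}
Amador, M., I.~Werning, and G.-M. Angeletos (2006). Commitment vs.\ flexibility. {\em Econometrica} 74, 365--396.

\bibitem[Augenblick et~al.(2015)]{ans15}
Augenblick, N., M.~Niederle, and C.~Sprenger (2015). Working over time: Dynamic inconsistency in real effort tasks. {\em Quarterly Journal of Economics} 130, 1067--1115.

\bibitem[Carrera et~al.(2022)]{carrera22}
Carrera, M., H.~Royer, M.~Stehr, J.~Sydnor, and D.~Taubinsky (2022). Who chooses commitment? Evidence and welfare implications. {\em Review of Economic Studies} 89, 1205--1244.

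\bibitem[DellaVigna and Malmendier(2004)]{dm04}
DellaVigna, S. and U.~Malmendier (2004). Contract design and self-control: Theory and evidence. {\em Quarterly Journal of Economics} 119, 353--402.

\bibitem[Fang and Wang(2015)]{fw15}
Fang, H. and Y.~Wang (2015). Estimating dynamic discrete choice models with hyperbolic discounting, with an application to mammography decisions. {\em International Economic Review} 56, 565--596.

\bibitem[Heidhues and Strack(2021)]{hs21}
Heidhues, P. and P.~Strack (2021). Identifying present bias from the timing of choices. {\em American Economic Review} 111, 2594--2622.

\bibitem[Ichimura and Thompson(1998)]{it98}
Ichimura, H. and T.~S. Thompson (1998). Maximum likelihood estimation of a binary choice model with random coefficients of unknown distribution. {\em Journal of Econometrics} 86, 269--295.

\bibitem[Kechris(1995)]{kechris95}
Kechris, A.~S. (1995). {\em Classical Descriptive Set Theory}. New York: Springer.

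\bibitem[Laibson(2015)]{laibson15}
Laibson, D. (2015). Why don't present-biased agents make commitments? {\em American Economic Review} 105(5), 267--272.

\bibitem[Mahajan et~al.(2026)]{mmt26}
Mahajan, A., C.~Michel, and A.~Tarozzi (2026). Identification of time-inconsistent models: The case of insecticide treated nets. {\em Review of Economic Studies}, forthcoming. NBER Working Paper 27198.

\bibitem[O'Donoghue and Rabin(2001)]{or01}
O'Donoghue, T. and M.~Rabin (2001). Choice and procrastination. {\em Quarterly Journal of Economics} 116, 121--160.

\bibitem[Strack and Taubinsky(2026)]{st26}
Strack, P. and D.~Taubinsky (2026). Dynamic preference ``reversals'' and time inconsistency. {\em American Economic Journal: Microeconomics} 18(2), 426--468.

\bibitem[Tsubota(2021)]{tsubota21}
Tsubota, T. (2021). Identifying dynamic discrete choice models with hyperbolic discounting. arXiv:2111.10721.

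\bibitem[Wang et~al.(2022)]{wwx22}
Wang, C., S.~Weiergraeber, and R.~Xiao (2022). Identification of dynamic discrete choice models with hyperbolic discounting using a terminating action. Working paper.

\end{thebibliography}

\end{document}
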